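\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\sh}{\mathbin{\#}}
\renewcommand{\Re}{\operatorname{Re}}

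\begin{document}

\title[A short proof of propagation for water waves]{A short proof of the propagation of singularities\\ for gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhu's two theorems on gravity-capillary water waves: propagation at infinity, and microlocal smoothing along non-trapped geodesics. Taylor's formula around a regularized solution replaces paradifferential calculus, and one positive commutator estimate yields both theorems. The original statements overlook that a singularity of real data can travel in either of two opposite directions. We show that the first is false as printed, and prove both with this point corrected. Our range of regularity contains that of the first theorem and that of the original proof of the second. It misses an interval of length less than one in the range announced for the second.
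\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the two propagation theorems of Zhu~\cite{Z} for water waves with surface tension. The proof rests on ordinary semiclassical calculus and on the smoothness and shape derivative of the Dirichlet--Neumann operator. It uses no result of~\cite{Z}. We begin with the linear theory on which the theorems are modelled.

\subsection{Wavefront sets and linear dispersive equations}

For an evolution equation of order one with real principal symbol, the wavefront set follows the Hamiltonian flow (H\"ormander~\cite{H}). For the Schr\"odinger equation the speed grows with the frequency, and a non-trapped singularity leaves every compact set at once. Craig, Kappeler and Strauss~\cite{CKS} deduced a microlocal smoothing effect from this. Wunsch~\cite{W} and Nakamura~\cite{N} then recovered the singularity as an oscillation at infinity.

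Capillary waves of frequency $\xi$ have group velocity
\[
v(\xi)=\tfrac32|\xi|^{-1/2}\xi ,
\]
so at frequency $h^{-1}$ they cover a distance $h^{-1/2}$ in unit time. This explains the following notion from~\cite{Z}, which we need for $\epsilon=0$ and $\epsilon=1/2$.

\begin{definition}
A point $(x_0,\xi_0)\in\R^{2d}$ lies outside the quasi-homogeneous wavefront set $\WF^m_{\epsilon,1}(f)$ if $\|a(h^\epsilon x,hD)f\|_{L^2}=O(h^m)$ as $h\to0$ for some $a\in C_c^\infty(\R^{2d})$ with $a(x_0,\xi_0)\neq0$.
\end{definition}

\subsection{The gravity-capillary water wave system}

\subsubsection{Formulation}

The fluid fills $\{-b<y<\eta(t,x)\}\subset\R^d\times\R$. Let $\phi$ be harmonic in this domain, with $\phi=\psi$ on the surface and $\p_y\phi=0$ on the bottom. The Dirichlet--Neumann operator is $G(\eta)\psi=(\p_y\phi-\nabla\eta\cdot\nabla_x\phi)|_{y=\eta}$. Put
\[
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{\jp{\nabla\eta}^2},\qquad V=\nabla\psi-B\nabla\eta .
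\]
With gravity $g\in\R$ and unit surface tension, $U=(\eta,\psi)$ satisfies $\p_tU=F(U)$, where
\begin{equation}\label{ww}
F_1=G(\eta)\psi,\qquad
F_2=-g\eta+\nabla\cdot\frac{\nabla\eta}{\jp{\nabla\eta}}-\frac12|\nabla\psi|^2+\frac12\jp{\nabla\eta}^2B^2 .
\end{equation}

\subsubsection{Asymptotically flat water waves}

Let $\mathcal H^m_k=\bigcap_{j=0}^k\jp{x}^{-j}H^{m-j/2}(\R^d)$, and let $I$ be a compact interval containing $0$. Throughout the paper $U$ is a real solution with $\inf\eta>-b$, and
\begin{equation}\label{hyp}
d\ge1,\quad \mu>3+\tfrac d2,\quad k\ge2,\quad
U\in C(I,\mathcal H^{\mu+1/2}_k\times\mathcal H^\mu_k),\quad
0\le\sigma<\mu-2-\tfrac d2 .
\end{equation}
Such solutions are constructed in~\cite[Theorem~1.6]{Z}. The weights serve only to give, by Sobolev embedding,
\begin{equation}\label{decay}
|\p_x^\alpha\eta|+|\p_x^\alpha\psi|\lesssim\jp{x}^{-2}\quad(|\alpha|\le2),\qquad |\nabla^3\eta|\lesssim\jp{x}^{-1}.
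\end{equation}
We study the sets
\[
W_\epsilon(t)=\Big(\WF^{\mu+1/2+\sigma}_{\epsilon,1}(\eta(t))\cup\WF^{\mu+\sigma}_{\epsilon,1}(\psi(t))\Big)\setminus\{\xi=0\}.
\]
Since $U$ is real, they are invariant under $\xi\mapsto-\xi$.

\subsubsection{Propagation at infinity}

\begin{theorem}\label{thmA}
Assume \eqref{hyp} and let $(x_0,\xi_0)\in W_{1/2}(0)$. After replacing $\xi_0$ by $-\xi_0$ if necessary, the following holds. If $t_0\in I$ and $x_0+tv(\xi_0)\ne0$ for all $t$ between $0$ and $t_0$, then
\[
(x_0+t_0v(\xi_0),\xi_0)\in W_{1/2}(t_0).
\]
\end{theorem}

\subsubsection{Microlocal smoothing effect}

Up to a constant change of speed, the cogeodesics of the initial surface are the Hamiltonian trajectories $(x(s),\xi(s))$ of
\begin{equation}\label{P}
P(x,\xi)=\Big(|\xi|^2-\frac{(\nabla\eta(0,x)\cdot\xi)^2}{\jp{\nabla\eta(0,x)}^2}\Big)^{3/4}.
\end{equation}
A trajectory is \emph{non-trapped as $s\to\pm\infty$} if $|x(s)|\to\infty$ in that limit.

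\begin{theorem}\label{thmB}
Assume \eqref{hyp} and let $(x_0,\xi_0)\in W_0(0)$. After replacing $\xi_0$ by $-\xi_0$ if necessary, the following holds. If the trajectory issued from $(x_0,\xi_0)$ is non-trapped as $s\to\pm\infty$, then $\xi(s)$ has a limit $\xi_\pm\ne0$, and
\[
(t_0v(\xi_\pm),\xi_\pm)\in W_{1/2}(t_0)\qquad\text{for all }t_0\in I\text{ with }\pm t_0>0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{hyp} and $W_{1/2}(0)\subset\{x=0\}$. Let $t_0\in I\setminus\{0\}$, and suppose that $d=1$ or $\sup_x|x||\nabla^2\eta(t_0,x)|\le1$. Then $U(t_0)\in H^{\mu+1/2+\sigma'}_{\rm loc}\times H^{\mu+\sigma'}_{\rm loc}$ for every $\sigma'<\sigma$.
\end{corollary}

For local smoothing in the time-averaged sense when $d=1$, see~\cite{ABZ,CHS}.

\subsubsection{Comparison with the original statements}

Theorems~\ref{thmA} and~\ref{thmB} correspond to Theorems~1.7 and~1.9 of~\cite{Z}, in the numbering of the arXiv version. There are two differences.

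\emph{The sign of $\xi_0$.} The possible change of sign is absent from~\cite{Z}. Without it, Theorem~\ref{thmA} is false, and Theorem~\ref{thmB} fails already for the system linearized at rest; see \S\ref{sec:sign}. The proofs in~\cite{Z} concern a complex unknown $u$. The sign is lost in Lemma~6.5 there, which identifies $W_\epsilon$ with the wavefront set of $u$ instead of that of the pair $(u,\bar u)$. For our complex unknown we prove propagation with a definite sign (Proposition~\ref{prop:main}).

\emph{The range of $\sigma$.} Theorem~1.7 of~\cite{Z} assumes $\sigma\le(k-3)/2$ and $k<2\mu-K-d$, with an unspecified constant $K$. Theorem~\ref{thmA} contains this range with $K=1$, and no longer ties $\sigma$ to $k$. Theorem~1.9 of~\cite{Z} is announced for $\sigma\le3k/2$ and $3\le k<\frac23(\mu-1-d/2)$, but its proof (Theorem~6.10 there) also requires $\sigma<\frac12(\mu-K-1-[d/2])$. Theorem~\ref{thmB} contains this last range. It also contains the announced range for every admissible $k$ except possibly the largest. For that $k$, the values $\mu-2-d/2\le\sigma\le3k/2$, if there are any, are \emph{not} proved here, and the argument of~\cite{Z} does not reach them either.

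Finally, \cite[Corollary~1.10]{Z} places the smallness condition at time $0$. The argument needs it at time $t_0$; for small $|t_0|$ it then follows by continuity.

\subsection{Outline of paper}

In \S\ref{sec:calc} we recall the semiclassical calculus. In \S\ref{sec:ww} we reduce the system to a scalar linear equation at frequency $h^{-1}$. In \S\ref{sec:prop} we prove the theorems. Three observations shorten the proof.
\begin{enumerate}
\item We expand $F$ around a regularization of $U$ at a frequency slightly below $h^{-1}$. The constant term is invisible at frequency $h^{-1}$, the linear term is explicit, and the remainder is quadratically small. This replaces the paralinearization of~\cite{AM} and the weighted and semiclassical paradifferential calculi of~\cite{Z}. No weighted estimate for $G(\eta)$ is needed.
\item Subprincipal symbols are integrable along an escaping ray. They need not be computed, and the system need not be symmetrized.
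\item One explicit function decreases along the flow both near the origin and far away. Its sublevel sets provide the cutoffs for both theorems.
\end{enumerate}
Several tools are borrowed. The first step is a variant of Bony's paralinearization~\cite{B} combined with symbol smoothing~\cite{T2}. The good unknown is Alinhac's~\cite{A}, in the form used by Lannes~\cite{L1}. The parametrix for the Laplace equation is the classical one, and the decoupling to all orders follows Taylor~\cite{T1}. Positive commutators with nested cutoffs go back to~\cite{H,CKS}, and we use them on a widening tube in semiclassical time, as in~\cite{N,Z}.

\section{Semiclassical calculus}\label{sec:calc}

Fix $r\in(1+\frac d2,\frac32+\frac d2)$ and $\delta\in(0,\frac12)$ such that
\begin{equation}\label{rdelta}
\sigma\le\mu-r-1-2\mu\delta ,
\end{equation}
and put $\kappa=h^{1-\delta}$ and $\nu=h/\kappa=h^\delta$. Estimates are uniform in $t\in I$ and in small $h$. Norms without a subscript are $L^2$ norms.

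\subsection{Symbols and operators}

\begin{definition}
The class $S$ consists of the families $a=a_h(t,x,\xi)$ on $I\times\R^d\times(\R^d\setminus0)$ such that, for all $j,\alpha,\alpha'$ and locally uniformly in $\xi$,
\[
|\p_t^j\p_x^\alpha\p_\xi^{\alpha'}a|\lesssim\kappa^{-3j/2-|\alpha|}.
\]
We put $\cR=(h\jp{x}^{-2}+h^{3/2})S$. A symbol $a\in S$ is \emph{slow} if $h\p_xa$ and $h^{3/2}\p_ta$ belong to $\cR$.
\end{definition}

Fix an annulus $\cC=\{\Lambda^{-1}<|\xi|<\Lambda\}$ and an even function $0\le\theta\in C_c^\infty(\R^d\setminus0)$ equal to $1$ on $\cC$. Set $\op(a)=(\theta a)(t,x,hD)$. After the dilation $x\mapsto\kappa x$, this is a semiclassical operator with parameter $\nu$, whose symbol is bounded with all its derivatives in $(x,\xi)$. The following standard facts therefore apply~\cite[Chapter~4]{Zw}. They use only finitely many of the bounds with $j=0$.
\begin{itemize}
\item $\op(a)$ is uniformly bounded on $L^2$.
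\item If $a\ge0$, then $\Re(\op(a)f,f)\ge-C\nu\|f\|^2$ (sharp G{\aa}rding inequality).
\item Products and adjoints are given by the expansions
\[
a\sh c\sim\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\p_\xi^\alpha a\,D_x^\alpha c,\qquad
a^*\sim\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\p_\xi^\alpha D_x^\alpha\bar a,
\]
applied to $\theta a$ and $\theta c$. Stopping before order $n$ leaves an operator of norm $O(\nu^n)$.
\end{itemize}
The terms of order $n$ lie in $\nu^nS$. We write $a\sh c$ and $a^*$ for asymptotic sums of these series. They are defined modulo $h^\infty S$, and can be chosen supported where the terms are.

Note that $\cR\subset\nu S$ is an ideal of $S$ containing $h^\infty S$, and that slow symbols form an algebra containing $\cR$. Inspecting the series term by term, we find for $a\in S$:
\begin{align}
c\text{ slow}&\ \Longrightarrow\ a\sh c-ac,\ \ c^*-\bar c\ \in\cR;\label{slow}\\
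c\in\nu^j\cR&\ \Longrightarrow\ a\sh c-ac,\ \ c\sh a-ca,\ \ h\p_xc,\ \ h^{3/2}\p_tc\ \in\nu^{j+1}\cR.\label{small}
\end{align}

\subsection{Microlocal regularity}

All families of functions $f=f_h(t)$ below are \emph{tempered}, that is, $O(h^{-N})$ in $L^2$ for some $N$. We say that $f=O(h^m)$ \emph{on $\cC$} if $\|\theta'(hD)f\|=O(h^m)$ for all $\theta'\in C_c^\infty(\cC)$. We write $f\equiv f'$ if $f-f'=O(h^\infty)$ on $\cC$.

Since the expansions are local, the operators $\op(a)$ preserve these relations, and
\[
\op(a)\op(c)f\equiv\op(a\sh c)f,\qquad \op(a)^*f\equiv\op(a^*)f .
\]
Likewise $c(t,x)(hD)^\alpha f\equiv\op(c\,\xi^\alpha)f$ if $c\in S$ and $f$ is tempered in $H^{|\alpha|}$. A family bounded in $H^m$ is $O(h^m)$ on $\cC$. In particular,
\begin{equation}\label{low}
\|\p_x^\alpha f\|\lesssim\kappa^{-|\alpha|}\text{ for all }\alpha\quad\Longrightarrow\quad f\equiv0 .
\end{equation}

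\begin{definition}
Let $\xi_0\in\cC$. A family $f$ is \emph{$\epsilon$-regular} at $(x_0,\xi_0)$ if $\|a(h^\epsilon x,hD)f\|=O(h^\sigma)$ for some $a\in C_c^\infty(\R^{2d})$ with $a(x_0,\xi_0)\ne0$.
\end{definition}

If $|a|$ is bounded below on $\supp c$, division order by order gives $c'\in S$ with $c'\sh a-c\in h^\infty S$. Hence $f$ is $\epsilon$-regular at a point if and only if, for some neighborhood $\mathcal N$ of that point,
\begin{equation}\label{ell}
\|\op(c)f\|=O(h^\sigma)\quad\text{for all }c\in S\text{ supported in }\{(h^\epsilon x,\xi)\in\mathcal N\}.
\end{equation}
It follows that $\op(a)$ preserves $\epsilon$-regularity at a point. If $a$ is a matrix with $|\det a|$ bounded below for $\xi\in\cC$, the same division shows that $\op(a)f$ and $f$ are $\epsilon$-regular at the same points.

\section{Asymptotically flat water waves}\label{sec:ww}

We use the following classical result; see \cite[Theorem~3.21, Proposition~3.28 and Appendix~A]{L2}.

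\begin{theorem}\label{lannes}
Let $m>1+d/2$ and $1/2\le m'\le m$. The map $\eta\mapsto G(\eta)$ is $C^\infty$ from $\{\eta\in H^m:\inf\eta>-b\}$ to $\cL(H^{m'},H^{m'-1})$. For $\eta,\dot\eta,\psi\in H^{m+1}$, its derivative is
\[
G'(\eta)[\dot\eta]\psi=-G(\eta)(B\dot\eta)-\nabla\cdot(V\dot\eta).
\]
\end{theorem}

Write $X^m=H^{m+1/2}\times H^m$. For $m>1+d/2$ the space $H^{m-1}$ is an algebra, so the maps $F:X^m\to X^{m-3/2}$ and $B,V:X^m\to H^{m-1}$ are smooth where $\inf\eta>-b$. The map $F_1:X^m\to H^{m-1}$ is smooth as soon as $m+1/2>1+d/2$.

\subsection{Regularization}

\begin{lemma}\label{reg}
There is a decomposition $U=U^\flat+U^\sharp$ into real families with the following properties, where $B$ and $V$ are evaluated at $U^\flat$.
\begin{enumerate}
\item $U^\flat\to U$ in $C(I,X^\mu)$, $\ \|\eta^\sharp\|_{H^r}\lesssim\kappa^{\mu+1/2-r}$, and $\|\psi^\sharp\|_{H^r}\lesssim\kappa^{\mu-r}$.
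\item $U^\flat\equiv\p_tU^\flat\equiv F(U^\flat)\equiv0$.
\item $B$, $V$, their first derivatives in $(t,x)$, and $\p_t\nabla\eta^\flat$ belong to $S$.
\item $\nabla\eta^\flat,\nabla^2\eta^\flat\in\jp{x}^{-2}S$, and $|V|+|\nabla V|\lesssim\jp{x}^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f,m)$ stand for $(\eta,\mu+1/2)$ or $(\psi,\mu)$. If $U\in C^j(I,X^{\mu-3j/2})$ and $m-3j/2>1+d/2$, the equation gives $f\in C^{j+1}(I,H^{m-3(j+1)/2})$. By induction, $f\in C^j(I,H^{m-3j/2})$ for all $j\le J$, where $J=J(f)$ is the first integer with $m-3J/2\le1+d/2$.

Extend $U$ to $t\in\R$ by a reflection of high order and a cutoff. This preserves these regularities and \eqref{decay}. Choose real even cutoffs $\chi_0\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and set
\[
U^\flat=\chi_0(\kappa^{3/2}D_t)\,\chi(\kappa D_x)\,U .
\]
The convergence in (1) is clear. The kernel of $\chi_0(D_t)$ has vanishing moments of all positive orders, and $m-3J/2\le r\le m$. Therefore
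\[
\|f^\sharp\|_{H^r}\lesssim\|(1-\chi(\kappa D_x))f\|_{H^r}+\kappa^{3J/2}\sup_t\|\chi(\kappa D_x)\p_t^Jf\|_{H^r}\lesssim\kappa^{m-r}.
\]

Differentiating the convolution kernel, we see that $Y=U^\flat$, $\p_tU^\flat$ and $\p_xU^\flat$ satisfy
\begin{equation}\label{Y}
\|\p_t^j\p_x^\alpha Y\|_{X^{\mu-3/2}}\lesssim\kappa^{-3j/2-|\alpha|}.
\end{equation}
Let $\Phi$ be one of the maps $F,B,V$ on $X^{\mu-3/2}$. It commutes with translations, so the chain rule computes the derivatives of $\Phi(U^\flat)$ in $x$ as well as in $t$. The values of $U^\flat$ stay in a compact set, on which every derivative of $\Phi$ is bounded. Hence $\Phi(U^\flat)$ and its first derivatives obey \eqref{Y} in the target space of $\Phi$. Now (2) follows from \eqref{low}, and (3) from the embedding $H^{\mu-5/2}\subset L^\infty$.

Finally, convolution with the rescaled Schwartz kernels preserves the bound $\jp{x}^{-2}$ in \eqref{decay}. This gives (4), since $V=\nabla\psi^\flat-B\nabla\eta^\flat$ and $B,\nabla B$ are bounded.
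\end{proof}

From now on $B$ and $V$ are evaluated at $U^\flat$. We set
\begin{gather*}
\lambda_0=\big(\jp{\nabla\eta^\flat}^2|\xi|^2-(\nabla\eta^\flat\cdot\xi)^2\big)^{1/2},\qquad
\ell_0=\jp{\nabla\eta^\flat}^{-3}\lambda_0^2,\\
p_0=(\lambda_0\ell_0)^{1/2},\qquad \tau=h^{1/2}V\cdot\xi .
\end{gather*}
By Lemma~\ref{reg}, $\tau$ and all smooth functions of $(\nabla\eta^\flat,\xi)$ are slow. Note that $p_0$ is given by \eqref{P} with $\eta^\flat(t)$ in place of $\eta(0)$.

\subsection{Dirichlet--Neumann operator}

\begin{lemma}\label{DN}
There is $\lambda\in\lambda_0+\cR$ such that $hG(\eta^\flat)f\equiv\op(\lambda)f$ for every family $f$ tempered in $H^1$.
\end{lemma}

\begin{proof}
Write $\eta$ for $\eta^\flat(t)$, let $\Omega=\{-b<y<\eta\}$, and put $y=\eta(x)+hz$. For a symbol $c=c(z,x,\xi)$ we have exactly $h^2\Delta_{x,y}\op(c)=\op(\cL_0c+\cL_1c)$, where
\[
\cL_0=\jp{\nabla\eta}^2\p_z^2-2i(\nabla\eta\cdot\xi)\p_z-|\xi|^2,\qquad
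\cL_1=2(i\xi-\nabla\eta\,\p_z)\cdot h\nabla_x-h\Delta\eta\,\p_z+h^2\Delta_x .
\]
The symbol $m=\jp{\nabla\eta}^{-2}(\lambda_0+i\nabla\eta\cdot\xi)$ is slow, $\Re m\gtrsim|\xi|$, and
\begin{equation}\label{L0}
e^{-zm}\cL_0e^{zm}=\jp{\nabla\eta}^2\p_z^2+2\lambda_0\p_z .
\end{equation}
Let $\cE_j$ be the set of products of $e^{zm}$ with a polynomial in $z$ whose coefficients lie in $\nu^j\cR$. Put $c_0=e^{zm}$. Then $\cL_0c_0=0$ and $\cL_1c_0\in\cE_0$, while $\cL_1\cE_j\subset\cE_{j+1}$ by \eqref{small}. The operator \eqref{L0} maps polynomials without constant term onto all polynomials. We can therefore solve successively
\[
\cL_0c_j=-\cL_1c_{j-1},\qquad c_j|_{z=0}=0,\qquad c_j\in\cE_{j-1}\qquad(j\ge1).
\]

Given $f'\in\mathcal S(\R^d)$, let $\phi'=\zeta(hz)\op(c_0+\dots+c_N)f'$, where the cutoff $\zeta$ equals $1$ near $0$ and makes $\phi'$ vanish near the bottom. The $c_j$ decay exponentially as $z\to-\infty$, so $\|\Delta\phi'\|_{L^2(\Omega)}\lesssim h^{-2}\nu^N\|f'\|$. On the surface, $\phi'=\theta(hD)f'$ and
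\[
h(\p_y-\nabla\eta\cdot\nabla_x)\phi'=\op(\lambda^N)f',\qquad
\lambda^N=\lambda_0+\jp{\nabla\eta}^2\sum_{j=1}^N\p_zc_j|_{z=0}.
\]
Let $\phi$ be the harmonic extension of $f$ that defines $G(\eta)f$. It minimizes the Dirichlet integral, so Poincar\'e's inequality gives $\|\phi\|_{L^2(\Omega)}\lesssim\|f\|_{H^1}$. By Green's formula,
\[
\big|(hG(\eta)f,\theta(hD)f')-(f,\op(\lambda^N)f')\big|
=h\,|(\phi,\Delta\phi')_{L^2(\Omega)}|\lesssim h^{-1}\nu^N\|f\|_{H^1}\|f'\| .
\]
Let $\tilde\lambda\in\lambda_0+\cR$ be an asymptotic sum of the series defining $\lambda^N$. As $N$ is arbitrary, $hG(\eta)f\equiv\op(\tilde\lambda)^*f$. We take $\lambda=\tilde\lambda^*$, which lies in $\lambda_0+\cR$ by \eqref{slow}.
\end{proof}

\subsection{Linearization}

Let $\omega=\psi^\sharp-B\eta^\sharp$ and $w=(h^{-\mu-1/2}\eta^\sharp,\ h^{-\mu}\omega)$.

\begin{proposition}\label{lin}
We have $h^{3/2}\p_tw-\op(M)w=O(h^{3/2+\sigma})$ on $\cC$, where the entries of
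\[
M-\begin{pmatrix}-i\tau&\lambda_0\\-\ell_0&-i\tau\end{pmatrix}
\]
belong to $\cR$.
\end{proposition}

\begin{proof}
By Taylor's formula,
\[
\p_tU^\sharp=F'(U^\flat)U^\sharp+E,\qquad E=F(U^\flat)-\p_tU^\flat+Q,
\]
where $Q=\int_0^1(1-\varsigma)F''(U^\flat+\varsigma U^\sharp)[U^\sharp,U^\sharp]\,d\varsigma$. By Lemma~\ref{reg}, $E\equiv Q$.

We estimate $Q$ using the smoothness of the terms of \eqref{ww} on $H^r\times H^r$. Since $F_1$ is linear in $\psi$,
\[
\|Q_1\|_{H^{r-1}}\lesssim\|\eta^\sharp\|_{H^r}\big(\|\eta^\sharp\|_{H^r}+\|\psi^\sharp\|_{H^r}\big)\lesssim\kappa^{2\mu+1/2-2r}.
\]
The curvature contributes to $Q_2$ a term of size $\|\eta^\sharp\|_{H^r}^2\lesssim\kappa^{2\mu+1-2r}$ in $H^{r-2}$. The rest of $Q_2$ is $O(\kappa^{2\mu-2r})$ in $H^{r-1}$. Now $\kappa^n\le h^{n-2\mu\delta}$ for $n\le2\mu$, so \eqref{rdelta} gives
\begin{equation}\label{E}
E_1=O(h^{\mu+1/2+\sigma}),\qquad E_2=O(h^{\mu+\sigma})\qquad\text{on }\cC .
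\end{equation}

Let $A=\jp{\nabla\eta^\flat}^{-3}(\jp{\nabla\eta^\flat}^2\,\mathrm{Id}-\nabla\eta^\flat\otimes\nabla\eta^\flat)$, so that $A\xi\cdot\xi=\ell_0$. By Theorem~\ref{lannes} and differentiation of \eqref{ww}, the components of $F'(U^\flat)U^\sharp$ are
\begin{align*}
\dot F_1&=G(\eta^\flat)\omega-\nabla\cdot(V\eta^\sharp),\\
\dot F_2&=-g\eta^\sharp+\nabla\cdot(A\nabla\eta^\sharp)-V\cdot\nabla\psi^\sharp+BV\cdot\nabla\eta^\sharp+B\dot F_1 .
\end{align*}
Consequently
\begin{align*}
\p_t\eta^\sharp&=G(\eta^\flat)\omega-V\cdot\nabla\eta^\sharp-(\nabla\cdot V)\eta^\sharp+E_1,\\
\p_t\omega&=\nabla\cdot(A\nabla\eta^\sharp)-V\cdot\nabla\omega-(g+\p_tB+V\cdot\nabla B)\eta^\sharp+E_2-BE_1 .
\end{align*}
Multiply these equations by $h^{1-\mu}$ and $h^{3/2-\mu}$ respectively, and apply Lemma~\ref{DN} and \eqref{E}. The lower order symbols are $\lambda-\lambda_0$, $h^{3/2}\nabla\cdot V$, $h(\nabla\cdot A)\cdot\xi$ and $h^2(g+\p_tB+V\cdot\nabla B)$. They all belong to $\cR$ by Lemma~\ref{reg}.
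\end{proof}

\subsection{Decoupling}

\begin{proposition}\label{dec}
There are a tempered family $u$ and a symbol $p\in p_0+\tau+\cR$ such that
\begin{equation}\label{scalar}
h^{3/2}\p_tu+i\op(p)u=O(h^{3/2+\sigma})\quad\text{on }\cC .
\end{equation}
Moreover, for $\xi\in\cC$, we have $(x,\xi)\notin W_\epsilon(t)$ if and only if $u(t)$ is $\epsilon$-regular at both $(x,\xi)$ and $(x,-\xi)$.
\end{proposition}

\begin{proof}
We look for $u=\op(q)w_1+\op(1)w_2$ and define $p$ by $-ip=q\sh M_{12}+M_{22}$. By Proposition~\ref{lin}, equation \eqref{scalar} holds if
\[
\mathcal D(q):=h^{3/2}\p_tq+q\sh M_{11}+M_{21}-(q\sh M_{12}+M_{22})\sh q\ \in\ h^\infty S .
\]
Take $q_0=-ip_0/\lambda_0$. Then $q_0^2\lambda_0=-\ell_0$, so $\mathcal D(q_0)\in\cR$ by \eqref{slow}. If $q\in q_0+\cR$ and $c\in\nu^j\cR$, then \eqref{small} gives
\[
\mathcal D(q+c)-\mathcal D(q)\in c\,(M_{11}-M_{22}-2qM_{12})+\nu^{j+1}\cR=2ip_0c+\nu^{j+1}\cR .
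\]
Thus, when $\mathcal D(q)\in\nu^j\cR$, adding $c=-\mathcal D(q)/(2ip_0)$ to $q$ improves this to $\nu^{j+1}\cR$. An asymptotic sum of the successive corrections gives the required $q\in q_0+\cR$. Then $p\in p_0+\tau+\cR$.

Since $w$ is real, $\bar u=\op(\check q)w_1+\op(1)w_2$, where $\check q(t,x,\xi)=\overline{q(t,x,-\xi)}\in-q_0+\cR$. Since $U^\flat\equiv0$,
\[
\binom{u}{\bar u}\equiv\op\begin{pmatrix}q&1\\ \check q&1\end{pmatrix}
\op\begin{pmatrix}1&0\\-h^{1/2}B&1\end{pmatrix}\binom{h^{-\mu-1/2}\eta}{h^{-\mu}\psi}.
\]
Both determinants are bounded below in modulus for $\xi\in\cC$. Hence $(x,\xi)\notin W_\epsilon(t)$ exactly when $u(t)$ and $\bar u(t)$ are $\epsilon$-regular at $(x,\xi)$. Finally, $\bar u$ is regular at $(x,\xi)$ if and only if $u$ is regular at $(x,-\xi)$.
\end{proof}

\section{Propagation of singularities for water waves}\label{sec:prop}

Fix $(x_0,\xi_0)$ with $\xi_0\ne0$. Since $P\simeq|\xi|^{3/2}$, we can choose $\Lambda$ so that $2/\Lambda\le|\xi|\le\Lambda/2$ on the level set $\{P=P(x_0,\xi_0)\}$. This fixes $\cC$ and $u$. We write $\{a,c\}=\p_\xi a\cdot\p_xc-\p_xa\cdot\p_\xi c$.

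\subsection{Hamiltonian flow}

The difference $P-|\xi|^{3/2}$ vanishes to second order in $\nabla\eta(0)$. By \eqref{decay},
\begin{equation}\label{Pdecay}
|\nabla^j_{x,\xi}(P-|\xi|^{3/2})|\lesssim\jp{x}^{-3}\qquad(j\le2,\ \xi\in\cC).
\end{equation}
For $j\le1$ the same bound holds for $p_0$, by Lemma~\ref{reg}.

\begin{lemma}\label{flow}
If the trajectory issued from $(x_0,\xi_0)$ is non-trapped as $s\to+\infty$, then $\jp{x(s)}\simeq1+s$ for $s\ge0$. Moreover $\xi(s)\to\xi_+\ne0$ and $x(s)/s\to v(\xi_+)$.
\end{lemma}

\begin{proof}
The value of $P$ is conserved, so $|\xi(s)|\simeq1$ and $\dot x$ is bounded. Also
\begin{equation}\label{virial}
\frac{d}{ds}(x\cdot\xi)=\frac32P-x\cdot\p_xP .
\end{equation}
By \eqref{Pdecay} this is at least $P$ for large $s$, whence $|x(s)|\gtrsim s$ for large $s$. Then $\dot\xi=O(s^{-3})$ and $\dot x=v(\xi)+O(s^{-3})$.
\end{proof}

Let $t_0>0$. We use the time $s=h^{-1/2}t\in[0,s_1]$, where $s_1=h^{-1/2}t_0$, and treat two cases together.
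\begin{itemize}
\item For Theorem~\ref{thmA}: $\epsilon=1/2$, $P_\epsilon=|\xi|^{3/2}$, and $(x(s),\xi(s))=(h^{-1/2}x_0+sv(\xi_0),\xi_0)$. We assume that $x_0+tv(\xi_0)\neq0$ on $[0,t_0]$.
\item For Theorem~\ref{thmB}: $\epsilon=0$, $P_\epsilon=P$, and $(x(s),\xi(s))$ is the trajectory of Lemma~\ref{flow}.
\end{itemize}
Put
\[
\gamma(s)=(h^{-\epsilon}+s)^{-1},\qquad
\cT_\varepsilon(s)=\{(x,\xi):\gamma|x-x(s)|+|\xi-\xi(s)|\le\varepsilon\}.
\]
In both cases $(x(s),\xi(s))$ is a trajectory of $P_\epsilon$, and $\jp{x(s)}\simeq\gamma^{-1}\lesssim h^{-1/2}$. As $h\to0$, the point $(h^{1/2}x(s_1),\xi(s_1))$ tends to the point $(x_*,\xi_*)$ named in the conclusion of the theorem. Fix $\varepsilon_0>0$ so small that, on the convex set $\cT_{\varepsilon_0}(s)$, we have $\jp{x}\simeq\gamma^{-1}$ and $\xi$ stays in a compact subset of $\cC$.

\subsection{Construction of symbols}

Let $p_1=p_0+\tau$, which is real. For the cutoffs below, $s$ is a parameter: membership in $S$ means the bounds in $(x,\xi)$, uniformly in $s\in[0,s_1]$.

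\begin{lemma}\label{cut}
There is $C>1$ such that, for every small $\varepsilon>0$ and then for small $h$, there are symbols $0\le a_j\in S$, $j\ge0$, with the following properties.
\begin{enumerate}
\item $\p_sa_j,\ \p_xa_j\in\gamma S$, and $a_j=1$ near $\supp a_{j+1}$.
\item $a_j(s)=1$ on $\cT_{\varepsilon/C}(s)$, and $\supp a_j(s)\subset\cT_{C\varepsilon}(s)\subset\cT_{\varepsilon_0}(s)$.
\item $\dot a_j:=\p_sa_j+\{p_1,a_j\}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\cT_{\varepsilon_0}(s)$. First, uniformly as $h\to0$,
\begin{equation}\label{o1}
|\nabla_{x,\xi}(p_1-P_\epsilon)|\le o(1)\gamma^2 .
\end{equation}
Indeed, $\tau$ contributes $O(h^{1/2}\gamma^2)$ by Lemma~\ref{reg}, and $\nabla_{x,\xi}(p_0-P_\epsilon)=O(\gamma^3)$ by \eqref{Pdecay}. This settles the case $\epsilon=1/2$, and the case $\epsilon=0$ for large $s$. For bounded $s$, we have $\eta^\flat(h^{1/2}s)\to\eta(0)$ in $W^{2,\infty}$.

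Now introduce
\[
Z=(y,\xi),\qquad y=\gamma x-v(\xi),
\]
and let $Z_0(s)=(y_0(s),\xi(s))$ be the value of $Z$ at $(s,x(s),\xi(s))$. Then
\begin{equation}\label{Z}
|Z-Z_0|\simeq\gamma|x-x(s)|+|\xi-\xi(s)| .
\end{equation}
Since $\gamma'=-\gamma^2$, the free flow contracts $y$:
\[
\p_sZ+\{|\xi|^{3/2},Z\}=(-\gamma y,0).
\]
Let a dot denote $\p_s+\{p_1,\cdot\}$, and put $\tilde P=P_\epsilon-|\xi|^{3/2}$. Then
\[
\dot Z-\dot Z_0=(-\gamma(y-y_0),0)+\Big(\{\tilde P,Z\}(s,x,\xi)-\{\tilde P,Z\}(s,x(s),\xi(s))\Big)+\{p_1-P_\epsilon,Z\}.
\]
The first term has a nonpositive scalar product with $Z-Z_0$. By \eqref{Pdecay} and \eqref{Z}, the second is $O(\gamma^3\cdot\gamma^{-1}|Z-Z_0|)$. The third is $o(1)\gamma^2$ by \eqref{o1}. Thus, for some constant $C_0$,
\[
\big(|Z-Z_0|^2\big)^{\displaystyle\cdot}\le C_0\gamma^2|Z-Z_0|^2+o(1)\gamma^2 .
\]
It follows that the function
\[
\varphi=\varepsilon^{-2}e^{(C_0+1)\gamma}|Z-Z_0|^2
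\]
satisfies $\dot\varphi\le\gamma^2(-\varphi+o(1)\varepsilon^{-2})$. For small $h$, this is negative where $\varphi\ge1$.

Choose smooth nonincreasing functions $\chi_j\ge0$, equal to $1$ on $(-\infty,1]$ and supported in $(-\infty,2)$, with $\chi_j=1$ near $\supp\chi_{j+1}$. Let $a_j=\chi_j(\varphi)$, extended by zero outside $\cT_{\varepsilon_0}(s)$. Then (3) holds, and (2) follows from \eqref{Z}. For (1), note that $\p_xZ$, $\p_sZ$ and $\dot Z_0$ are $O(\gamma)$, together with their derivatives in $(x,\xi)$.
\end{proof}

\subsection{Propagation}

\begin{proposition}\label{prop:main}
In both cases, if $u(t_0)$ is $1/2$-regular at $(x_*,\xi_*)$, then $u(0)$ is $\epsilon$-regular at $(x_0,\xi_0)$.
\end{proposition}

\begin{proof}
Put $u_j=\op(a_j)u$. For $\varepsilon$ small enough, \eqref{ell} and Lemma~\ref{cut}(2) give $\|u_j\|=O(h^\sigma)$ at $s=s_1$, for every $j$.

Let $\beta=\gamma^2+h^{1/2}\lesssim\gamma$. Since $\jp{x}\simeq\gamma^{-1}$ on $\cT_{\varepsilon_0}(s)$, symbols in $\cR$ satisfy the estimates of $h\beta S$ there. In particular $\p_xp$ and $\p_xp_1$ satisfy those of $\beta S$, and $\p_x(p-p_1)$ those of $\nu\beta S$. As $\p_xa_j\in\gamma S$, we obtain $\dot a_j\in\gamma S$ and, term by term,
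\[
\frac ih(p\sh a_j-a_j\sh p)=\{p_1,a_j\}+\nu\gamma c_j\quad\text{modulo }h^\infty S,
\]
with $c_j\in S$ supported in $\supp a_j$.

Let $j\ge1$. If $c\in S$ is supported in $\supp a_j$, then $\op(c)u=\op(c)u_{j-1}+O(h^\infty)$. Applying $\op(a_j)$ to \eqref{scalar} therefore gives, in $L^2$,
\[
\p_su_j=-\frac ih\op(p)u_j+\op(\dot a_j+\nu\gamma c_j)u_{j-1}+O(h^{1/2+\sigma}).
\]
We pair this with $u_j=\op(a_j)u_{j-1}+O(h^\infty)$ and take real parts.
\begin{itemize}
\item By \eqref{slow}, $p-p^*\in\cR$. Hence
\[
(\op(p)-\op(p)^*)u_j=\op\big(a_{j-1}(p-p^*)\big)u_j+O(h^\infty)=O(h\beta\|u_j\|+h^\infty).
\]
So the first term contributes $O(\beta\|u_j\|^2+h^\infty)$.
\item We have $\op(a_j)^*\op(\dot a_j+\nu\gamma c_j)=\op(a_j\dot a_j)+O(\nu\gamma)$, and $0\le a_j\dot a_j\in\gamma S$. By the sharp G{\aa}rding inequality, the second term contributes at least $-C\nu\gamma\|u_{j-1}\|^2-O(h^\infty)$.
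\item The last term contributes $O(h^{1/2}\|u_j\|^2+h^{1/2+2\sigma})$.
\end{itemize}
Altogether,
\[
\frac{d}{ds}\|u_j\|^2\ge-C\beta\|u_j\|^2-C\nu\gamma\|u_{j-1}\|^2-Ch^{1/2+2\sigma}.
\]
On $[0,s_1]$ we have $\int\beta\,ds\lesssim1$ and $\int\gamma\,ds\lesssim\log(1/h)$. Gronwall's inequality, applied backward from $s_1$, yields
\[
\sup_s\|u_j\|^2\lesssim h^{2\sigma}+h^{\delta/2}\sup_s\|u_{j-1}\|^2 .
\]
Since $u$ is tempered, finitely many steps give $\sup_s\|u_j\|=O(h^\sigma)$. At $s=0$, the symbol $a_j$ equals $1$ where $|h^\epsilon x-x_0|+|\xi-\xi_0|\le\varepsilon/C$. So $u(0)$ is $\epsilon$-regular at $(x_0,\xi_0)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmA} and~\ref{thmB} and of Corollary~\ref{cor}}

\begin{proof}[Proof of the theorems]
Let $(x_0,\xi_0)\in W_\epsilon(0)$. By Proposition~\ref{dec}, $u(0)$ fails to be $\epsilon$-regular at one of the points $(x_0,\pm\xi_0)$. Change the sign of $\xi_0$, if necessary, so that this point is $(x_0,\xi_0)$. The choice does not depend on $t_0$.

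For $t_0>0$, Proposition~\ref{prop:main} shows that $u(t_0)$ is not $1/2$-regular at $(x_*,\xi_*)$. By Proposition~\ref{dec}, $(x_*,\xi_*)\in W_{1/2}(t_0)$. For $t_0<0$ we take $s=-h^{-1/2}t$. This replaces $p$, the Hamiltonians and $v$ by their opposites, and the proofs are unchanged.
\end{proof}

\begin{proof}[Proof of the corollary]
Take $t_0$ as the initial time, so that $P$ is built from $\eta(t_0)$. No trajectory of $P$ is trapped in either direction. For $d=1$, this is because $|\dot x|$ is bounded below. Otherwise, put $n=\nabla\eta$ and $\xi'=(\mathrm{Id}+n\otimes n)^{-1}\xi$. Then
\[
P^{4/3}=|\xi'|^2+(n\cdot\xi')^2,\qquad \p_xP^{4/3}=-2(n\cdot\xi')\,\nabla^2\eta\,\xi' .
\]
Hence $|x\cdot\p_xP|\le\frac34P$, and \eqref{virial} shows that $|x\cdot\xi|\to\infty$ in both directions.

By Theorem~\ref{thmB}, a point of $W_0(t_0)$ would produce a point of $W_{1/2}(0)$ with $x\ne0$. So $W_0(t_0)$ is empty. A partition of unity and summation over dyadic $h$ give the stated regularity.
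\end{proof}

\subsection{The sign of $\xi_0$}\label{sec:sign}

\begin{proposition}
Theorem~\ref{thmA} is false if the change of sign is not allowed, even under the hypotheses of \cite[Theorem~1.7]{Z}.
\end{proposition}

\begin{proof}
Take $d=1$, $k=5$, $\sigma=1$ and $\mu$ a large integer. Let $\zeta$ be smooth, with $\zeta=0$ for $x\le1$ and $\zeta=1$ for $x\ge2$, and set
\[
\eta(0)=0,\qquad \psi(0)=\zeta(x)\,x^{-2\mu-3/2}\cos(x^3/3).
\]
Each derivative costs a factor $x^2$, so $\psi(0)\in\mathcal H^\mu_k$. By \cite[Theorem~1.6]{Z} there is a solution on some interval $[-T,T]$.

In the variable $h^{1/2}x$, the function $\psi(0)$ is a sum of two WKB states with parameter $h^{3/2}$. For $a\in C_c^\infty(\{x>0\})$, stationary phase gives
\[
h^{-2\mu-1}\|a(h^{1/2}x,hD)\psi(0)\|^2\longrightarrow\frac14\sum_\pm\int_0^\infty|a(x,\pm x^2)|^2x^{-4\mu-3}\,dx .
\]
The norm is $O(h^\infty)$ if $\supp a$ misses $\{|\xi|=x^2\}$. Thus $W_{1/2}(0)$ coincides with $\{|\xi|=x^2\}$ in $\{x>0\}$.

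Suppose that the theorem held without the change of sign, and let $0<t\le T/2$. From $(1,1)\in W_{1/2}(0)$ we get $(1+\frac32t,1)\in W_{1/2}(t)$. By symmetry, $(1+\frac32t,-1)\in W_{1/2}(t)$. Applying the theorem again, from time $t$ back to time $0$, we get $(1+3t,-1)\in W_{1/2}(0)$. This is a contradiction.
\end{proof}

\begin{remark}
For Theorem~\ref{thmB} we check the need for the change of sign only on the system linearized at rest. Take $d=1$, $g\ge0$, $\sigma=1$ and $\varpi(\xi)=((g+\xi^2)\,\xi\tanh b\xi)^{1/2}$. The linear system has a solution with
\[
\psi=\Re\int e^{i(x\xi-t\varpi(\xi))}\zeta(-\xi)|\xi|^{-\mu-1}\,d\xi ,
\]
where $\eta$ is an integral with the same phase. Here $(0,\pm1)\in W_0(0)$. For $t>0$ and $x>0$, the derivative of the phase is at least $x+ct|\xi|^{1/2}$. So $U(t)$ and all its derivatives decay rapidly as $x\to+\infty$, and $(\frac32t,1)\notin W_{1/2}(t)$.
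\end{remark}

\section*{List of notations}

\begin{itemize}
\item[] $W_\epsilon(t)$: quasi-homogeneous wavefront set of $(\eta,\psi)(t)$
\item[] $\kappa=h^{1-\delta}$, $\nu=h^\delta$: smoothing scale and effective semiclassical parameter
\item[] $S$, $\cR$: symbols and lower order symbols
\item[] $\equiv$: equality modulo $O(h^\infty)$ at frequencies in $h^{-1}\cC$
\item[] $U^\flat$, $U^\sharp$: regularized solution and its complement
\item[] $\cT_\varepsilon(s)$: tube of width $\varepsilon/\gamma(s)$ in $x$ and $\varepsilon$ in $\xi$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily, \emph{On the water-wave equations with surface tension}, Duke Math. J. 158 (2011), 413--499.

\bibitem{AM} T.~Alazard and G.~M\'etivier, \emph{Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves}, Comm. Partial Differential Equations 34 (2009), 1632--1704.

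\bibitem{A} S.~Alinhac, \emph{Paracomposition et op\'erateurs paradiff\'erentiels}, Comm. Partial Differential Equations 11 (1986), 87--121.

\bibitem{B} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{CHS} H.~Christianson, V.~M.~Hur and G.~Staffilani, \emph{Local smoothing effects for the water-wave problem with surface tension}, arXiv:0809.4515.

\bibitem{CKS} W.~Craig, T.~Kappeler and W.~Strauss, \emph{Microlocal dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. 48 (1995), 769--860.

\bibitem{H} L.~H\"ormander, \emph{On the existence and the regularity of solutions of linear pseudo-differential equations}, Enseign. Math. 17 (1971), 99--163.

\bibitem{L1} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

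\bibitem{L2} D.~Lannes, \emph{The water waves problem: mathematical analysis and asymptotics}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{N} S.~Nakamura, \emph{Propagation of the homogeneous wave front set for Schr\"odinger equations}, Duke Math. J. 126 (2005), 349--367.

\bibitem{T1} M.~E.~Taylor, \emph{Reflection of singularities of solutions to systems of differential equations}, Comm. Pure Appl. Math. 28 (1975), 457--478.

\bibitem{T2} M.~E.~Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Progr. Math. 100, Birkh\"auser, 1991.

\bibitem{W} J.~Wunsch, \emph{Propagation of singularities and growth for Schr\"odinger operators}, Duke Math. J. 98 (1999), 137--186.

\bibitem{Z} H.~Zhu, \emph{Propagation of singularities for gravity-capillary water waves}, Anal. PDE 17 (2024), 281--344; arXiv:1810.09339.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

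\end{thebibliography}

\end{document}
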